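\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The Dixmier-Moeglin equivalence and homeomorphic spectra]{The Dixmier-Moeglin equivalence, density, and homeomorphic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field. Bell, Wang, and Yee proved that, for left noetherian $k$-algebras of dimension less than $|k|$, the validity of the Dixmier-Moeglin equivalence depends only on the poset of prime ideals. We give a short, self-contained proof. The main point is to recognize rational primes from the poset. We obtain one direction from a single application of Jacobson's density theorem and the other by counting denominators. The proof needs no descent to a subfield, no extension of scalars, and no principal ideal theorem.
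\end{abstract}

\maketitle

\section{Introduction}

The simple modules of a noncommutative algebra are usually too numerous to classify, and a more realistic aim is to locate their annihilators, the primitive ideals, among the prime ideals. Let $k$ be a field and let $R$ be a left noetherian $k$-algebra. There are two natural tests for a prime ideal $P$ of $R$. We call $P$ \emph{locally closed} if $\{P\}$ is locally closed in $\Spec(R)$, that is, if the intersection of the primes strictly containing $P$ is larger than $P$. We call $P$ \emph{rational} if the centre of the Goldie quotient ring $Q(R/P)$ is algebraic over $k$. The algebra $R$ satisfies the \emph{Dixmier-Moeglin equivalence} if, for all $P\in\Spec(R)$,
$$P\ \textbf{locally closed}\iff P\ \textbf{primitive}\iff P\ \textbf{rational}.$$
Dixmier \cite{Dix} and Moeglin \cite{Moe} established this for enveloping algebras of finite-dimensional complex Lie algebras. It also holds for many quantum algebras \cite{GL}, but it fails for some finitely generated noetherian algebras \cite{Lor, BLLM}. A survey is given in \cite{Bel}.

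The purpose of this note is to simplify the proof of the following theorem of Bell, Wang, and Yee \cite[Theorem 1.1]{BWY}.

\begin{theorem}\label{thm:main}
Let $k$ be a field and let $R$ and $S$ be left noetherian $k$-algebras, each of dimension less than $|k|$. Suppose that $\Spec(R)$ and $\Spec(S)$ are isomorphic as posets under inclusion, as happens when they are homeomorphic. Then the Dixmier-Moeglin equivalence holds for $R$ if and only if it holds for $S$.
\end{theorem}

The difficulty is to read rationality off the poset. For $P\in\Spec(R)$, let $\delta(P)$ be the least cardinality of a set $X$ of primes strictly containing $P$ such that every prime strictly containing $P$ contains a member of $X$. As in \cite{BWY}, Theorem \ref{thm:main} rests on the following criterion, which is \cite[Lemma 2.3]{BWY}.

\begin{theorem}\label{thm:rational}
Let $k$ be an uncountable field and let $R$ be a left noetherian $k$-algebra with $\dim_k R<|k|$. A prime ideal $P$ of $R$ is rational if and only if $\delta(P)<|k|$.
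\end{theorem}

The link between rationality and countable separation of primes goes back to Dixmier \cite[Theorem C]{Dix} and Irving \cite{Irv}; see \cite[\S3.1]{Bel} for the history. The proof of Theorem \ref{thm:rational} in \cite{BWY} first writes the algebra as $R_0\otimes_F k$ for a small subfield $F$ of $k$. One direction then uses a lemma on ideals under extension of scalars. The other constructs $|k|$ primes of height one by applying Jategaonkar's principal ideal theorem \cite{Jat} in the localization $Q(R_0)\otimes_F k$. Luo, Wang, and Wu \cite{LWW} follow the same route for differential and Poisson algebras.

We dispense with all of these steps. Let $R$ be prime and let $C$ be the centre of $Q(R)$. If $C$ is algebraic over $k$, the density theorem produces, for each finite-dimensional subspace of $R$, one regular element lying in every ideal that meets the subspace nontrivially. This bounds $\delta((0))$. Conversely, if $\delta((0))<|k|$, then fewer than $|k|$ denominators suffice for all of $C$, so $C$ has too small a dimension to contain a transcendental element.

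Both halves are indebted to the work of Ara and Bell \cite{AB} on von Neumann regular algebras. The statement on finite-dimensional subspaces, with ``nonzero'' in place of ``regular'', is their Lemma 3.1, which they prove for arbitrary prime algebras by an induction with two cases. They use it, as we do, to obtain a cofinal family of ideals; see also Petukhov \cite{Pet} for a related use of finite-dimensional subspaces. In \cite[Proposition 3.4]{AB} they bound the dimension of the extended centroid by means of a countable cofinal family of ideals generated by idempotents. Applying density to a ring viewed as a bimodule is a classical device, found in the work of Artin and Whaples \cite{AW} and, for prime rings, in the theory begun by Martindale \cite{Mar}. Our contribution is to replace the induction of \cite{AB} by one application of density, and to observe that a dimension count, with regular elements instead of idempotents, makes the principal ideal theorem unnecessary. No result of \cite{AB} or \cite{BWY} is used in the proofs.

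In \S\ref{sec:rational} we prove Theorem \ref{thm:rational}. In \S\ref{sec:spectra} we deduce Theorem \ref{thm:main}, including for completeness proofs of the standard facts that the deduction needs.

\section{Rationality and the poset of prime ideals}\label{sec:rational}

Rings have an identity, ``ideal'' means two-sided ideal, and ``primitive'' means left primitive. An empty product or intersection of ideals is the whole ring. We use four textbook facts.

\begin{enumerate}
\item[(N)] (Noether; \cite[Theorem 3.4]{GW}.) Every ideal $I$ of a left noetherian ring contains a finite product of primes, each of which contains $I$. Consequently every prime containing $I$ contains one of these finitely many primes.
\item[(G)] (Goldie; \cite[Chapter 6]{GW}.) Let $R$ be prime and left noetherian. Every nonzero ideal of $R$ contains a regular element. The regular elements are units in the simple Artinian ring $Q(R)$, and for any $q_1,\dots,q_m\in Q(R)$ there is a regular $s\in R$ with all $sq_i\in R$.
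\item[(J)] (Jacobson; \cite[\S11]{Lam}.) Let $M$ be a simple module over a ring $E$ and let $D=\End_E(M)$. Every $D$-linear map from a finite-dimensional $D$-subspace of $M$ into $M$ is given by the action of an element of $E$.
\item[(A)] (Amitsur \cite{Ami}.) Let $k$ be infinite and let $A$ be a $k$-algebra with $\dim_k A<|k|$. If $a\in A$ and $a-\lambda$ is a unit for all nonzero $\lambda\in k$, then $a$ is algebraic over $k$. (The elements $(a-\lambda)^{-1}$ are linearly dependent; clear denominators.) In particular, if $A$ is a field then it is algebraic over $k$.
\end{enumerate}

When $R$ is prime and left noetherian we write $Q=Q(R)$ and let $C$ denote the centre of $Q$, which is a field. We begin with the lemma on finite-dimensional subspaces.

\begin{lemma}\label{lem:density}
Let $R$ be a prime left noetherian $k$-algebra with $C$ algebraic over $k$, and let $V$ be a finite-dimensional $k$-subspace of $R$. Then there is a regular element of $R$ that lies in $RvR$ for every nonzero $v\in V$.
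\end{lemma}

\begin{proof}
Let $Q\otimes_k R^{\rm op}$ act on $Q$ by $(q\otimes r)x=qxr$. This module is simple: by (G), a nonzero submodule meets $R$ in a nonzero ideal, and so contains a unit of $Q$. Its endomorphisms are the right multiplications by elements of $Q$ that commute with $R$, so its endomorphism ring is $C$.

Let $\pi_1,\dots,\pi_n\colon CV\to C$ be the coordinate functions for a $C$-basis of the $C$-span $CV\subseteq Q$. By (J), there are finitely many $q_{ij}\in Q$ and $r_{ij}\in R$ such that
$$\pi_i(v)=\sum_j q_{ij}\,v\,r_{ij}\qquad\text{for all }v\in V.$$
The finite-dimensional spaces $\pi_i(V)$ generate a finite field extension $L$ of $k$, since $C$ is algebraic. By (G), there are regular $s,t\in R$ with all $sq_{ij}\in R$ and $tL\subseteq R$.

Given a nonzero $v\in V$, choose $i$ with $w:=\pi_i(v)\neq 0$. Then $sw\in RvR$ and $tw^{-1}\in R$. As $w$ is central,
$$ts=(tw^{-1})(sw)\in RvR.\qedhere$$
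\end{proof}

We can now prove the criterion for rationality.

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Passing to $R/P$, we may assume that $P=(0)$.

Suppose that $C$ is algebraic over $k$, and fix a $k$-basis of $R$. For each finite subset $F$ of the basis, let $u_F$ be the element given by Lemma \ref{lem:density} for the span of $F$. Every nonzero prime meets one of these spans nontrivially, so it contains some $u_F$. It therefore contains one of the finitely many nonzero primes that (N) provides for the ideal $Ru_FR$. Counting the sets $F$ gives
$$\delta((0))\le\max(\aleph_0,\dim_k R)<|k|.$$

Conversely, let $X$ be a set of fewer than $|k|$ nonzero primes such that every nonzero prime contains a member of $X$. Each finite product of members of $X$ is nonzero, since $R$ is prime. Choose a regular element in each such product, and let $\Sigma$ be the set of chosen elements. Then $|\Sigma|<|k|$, because $k$ is uncountable. By (N), every nonzero ideal contains a finite product of nonzero primes, hence a finite product of members of $X$, hence an element of $\Sigma$. For $z\in C$ we apply this to the nonzero ideal $\{r\in R: rz\in R\}$ and find that $z\in s^{-1}R$ for some $s\in\Sigma$. Thus
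$$C\subseteq\sum_{s\in\Sigma}s^{-1}R,\qquad\text{and so}\qquad \dim_k C\le|\Sigma|\cdot\dim_k R<|k|.$$
By (A), $C$ is algebraic over $k$.
\end{proof}

\section{Homeomorphic spectra}\label{sec:spectra}

In this section we deduce Theorem \ref{thm:main}. The next lemma is well known. Parts (b) and (c) are the usual consequences of the Nullstellensatz \cite[II.7]{BG}, and are quoted from there in \cite{BWY}.

\begin{lemma}\label{lem:standard}
Let $k$ be an uncountable field, let $R$ be a left noetherian $k$-algebra with $\dim_k R<|k|$, and let $P\in\Spec(R)$. Then:
\begin{enumerate}[\rm (a)]
\item $P$ is locally closed if and only if $\delta(P)$ is finite;
\item if $P$ is locally closed then $P$ is primitive;
\item if $P$ is primitive then $P$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
We may again assume that $P=(0)$.

(a) If the intersection of the nonzero primes is nonzero, applying (N) to it shows that $\delta((0))$ is finite. Conversely, if a finite set $X$ is as in the definition of $\delta((0))$, then the product of its members is nonzero and lies in every nonzero prime.

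(b) A regular element of the Jacobson radical would be algebraic by (A), and hence a unit, which is impossible. By (G), the primitive ideals therefore intersect in zero. If $(0)$ is locally closed, one of them must be $(0)$.

(c) Let $\mathfrak m$ be a maximal left ideal containing no nonzero ideal, and consider the $C$-vector space $N=CR/C\mathfrak m$. It is nonzero: if $1=\sum z_im_i$ with $z_i\in C$ and $m_i\in\mathfrak m$, then $\mathfrak m$ would contain the nonzero ideal $\{r\in R: rz_i\in R\text{ for all }i\}$. For $z\in C$, maximality of $\mathfrak m$ gives $\{r\in R: rz\in R\}+\mathfrak m=R$, so $z\in R+C\mathfrak m$. Hence $CR=R+C\mathfrak m$, and $R$ maps onto $N$. Thus $\dim_k C\le\dim_k N\le\dim_k R<|k|$, and (A) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k$ is countable then $R$ and $S$ are finite-dimensional. All their primes are then maximal, primitive, and rational, so both algebras satisfy the equivalence.

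If $k$ is uncountable, Theorem \ref{thm:rational} and Lemma \ref{lem:standard} show that each of the two algebras satisfies the equivalence exactly when it has no prime $P$ with
$$\aleph_0\le\delta(P)<|k|.$$
An isomorphism of posets preserves $\delta$, so this condition holds for both algebras or for neither.

Finally, a homeomorphism of spectra is an isomorphism of posets, since $P\subseteq P'$ if and only if $P'$ lies in the closure of $\{P\}$.
\end{proof}

\begin{remark}
The hypothesis in \cite{BWY} is worded as an ``inclusion-preserving bijection'' of the posets. The proof there uses that the inverse also preserves inclusions, so the hypothesis is the one in Theorem \ref{thm:main}. No weaker reading is possible. Let $T$ be a finitely generated prime noetherian $\mathbb C$-algebra for which the equivalence fails \cite{Lor, BLLM}, and put $R=\mathbb C[x]$ and $S=T[x]$. Both are prime and have exactly $|\mathbb C|$ prime ideals, since the ideals $(x-\lambda)$ are prime and all ideals are finitely generated. The nonzero primes of $R$ are pairwise incomparable, so any bijection $\Spec(R)\to\Spec(S)$ sending $(0)$ to $(0)$ preserves inclusions in one direction. Yet $R$ satisfies the equivalence, while $S$, which maps onto $T$, does not.
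\end{remark}

\begin{thebibliography}{BLLM}

\bibitem[Ami]{Ami} S. A. Amitsur, Algebras over infinite fields, \emph{Proc. Amer. Math. Soc.} \textbf{7} (1956), 35--48.

\bibitem[AB]{AB} P. Ara and J. P. Bell, Primitivity of prime countable-dimensional regular algebras, \emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 2759--2766; arXiv:1308.5848.

\bibitem[AW]{AW} E. Artin and G. Whaples, The theory of simple rings, \emph{Amer. J. Math.} \textbf{65} (1943), 87--107.

\bibitem[Bel]{Bel} J. P. Bell, On the importance of being primitive, \emph{Rev. Colombiana Mat.} \textbf{53} (2019), 87--112; arXiv:2008.06605.

\bibitem[BLLM]{BLLM} J. Bell, S. Launois, O. Le\'on S\'anchez, and R. Moosa, Poisson algebras via model theory and differential-algebraic geometry, \emph{J. Eur. Math. Soc.} \textbf{19} (2017), 2019--2049.

\bibitem[BWY]{BWY} J. P. Bell, X. Wang, and D. Yee, The Dixmier-Moeglin equivalence, Morita equivalence, and homeomorphism of spectra, arXiv:1807.11813.

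\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on algebraic quantum groups}, Birkh\"auser, Basel, 2002.

\bibitem[Dix]{Dix} J. Dixmier, Id\'eaux primitifs dans les alg\`ebres enveloppantes, \emph{J. Algebra} \textbf{48} (1977), 96--112.

\bibitem[GL]{GL} K. R. Goodearl and E. S. Letzter, The Dixmier-Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras, \emph{Trans. Amer. Math. Soc.} \textbf{352} (2000), 1381--1403.

\bibitem[GW]{GW} K. R. Goodearl and R. B. Warfield, Jr., \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge University Press, Cambridge, 2004.

\bibitem[Irv]{Irv} R. S. Irving, Primitive ideals of certain Noetherian algebras, \emph{Math. Z.} \textbf{169} (1979), 77--92.

\bibitem[Jat]{Jat} A. V. Jategaonkar, Relative Krull dimension and prime ideals in right Noetherian rings, \emph{Comm. Algebra} \textbf{2} (1974), 429--468.

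\bibitem[Lam]{Lam} T. Y. Lam, \emph{A first course in noncommutative rings}, 2nd ed., Springer, New York, 2001.

\bibitem[Lor]{Lor} M. Lorenz, Primitive ideals of group algebras of supersoluble groups, \emph{Math. Ann.} \textbf{225} (1977), 115--122.

\bibitem[LWW]{LWW} J. Luo, X. Wang, and Q.-S. Wu, Poisson Dixmier-Moeglin equivalence from a topological point of view, arXiv:1908.06542.

\bibitem[Mar]{Mar} W. S. Martindale III, Prime rings satisfying a generalized polynomial identity, \emph{J. Algebra} \textbf{12} (1969), 576--584.

\bibitem[Moe]{Moe} C. Moeglin, Id\'eaux primitifs des alg\`ebres enveloppantes, \emph{J. Math. Pures Appl.} \textbf{59} (1980), 265--336.

\bibitem[Pet]{Pet} A. Petukhov, Countable separation property for associative algebras, arXiv:2510.25455.

\end{thebibliography}

\end{document}
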